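\documentclass[aps,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact model for the LISA measurements and its inversion for laser and clock noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LISA will observe millihertz gravitational waves in data that are dominated by laser and clock noise. The reference description of these data is the model of Bayle and Hartwig. It is of first order in the fluctuations, and simulations show that time-delay interferometry (TDI) brings both noises below the requirements. Here, we write the model without expansions and prove that it can be inverted exactly. Whenever two arms flex at sufficiently different known rates, a few minutes of continuous, unsynchronized measurements determine the onboard clock and the laser phase. From this inversion we build observables with finite memory in which laser and clock noise cancel identically, to all orders in the orbital motion and for noises of any amplitude and spectrum. Previous methods for flexing arms cancel them to a finite order, or within a discretized linear model. We bound the resulting change in the response to signals, secondary noises and ranging errors, and we check that the standard Keplerian arm-length model meets our conditions at every epoch. Residuals due to onboard filtering and decimation are not removed.
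\end{abstract}
\maketitle

\section{Introduction}

The Laser Interferometer Space Antenna (LISA) will extend gravitational-wave astronomy to frequencies between $0.1$~mHz and $1$~Hz~\cite{LISA}. Its three spacecraft compare lasers across arms that are unequal and change with time, and they record the results against three free-running clocks. The signals become visible only after laser and clock noise have been removed on ground. One therefore needs both a model of the measurements and an understanding of how far these noises can be removed from it.

Early simulators relied on idealized instruments~\cite{Cornish,Synthetic,LISACode}. Bayle and Hartwig~\cite{BH} brought relativistic time frames, onboard clocks, sidebands, laser locking and pseudoranging into one model, which still underlies current simulated data~\cite{Burke}. Their equations are expanded to first order in the small fluctuations. They showed numerically that time-delay interferometry (TDI) reduces laser and clock noise enough to reveal an injected signal.

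Exact laser-noise cancellation is classical for constant arms. Giampieri \textit{et al.}\ reconstructed the noise from one arm in the Fourier domain and subtracted it~\cite{Giampieri}, and Tinto and Armstrong found a finite combination in the time domain~\cite{TA}. When the arms flex, the delays no longer commute and the known solutions are approximate~\cite{DNV}. Second-generation combinations cancel the terms linear in the velocities~\cite{Shaddock}. Tinto and Dhurandhar proved that the combination of generation $n$ cancels the terms up to the $(n-1)$th derivative of the delays, while its length doubles with each generation~\cite{TD}. TDI-$\infty$ accepts arbitrary delays by computing the null space of a discretized linear model~\cite{TDIinf,Houba}. That model interpolates the laser noise, and its latest version carries the interpolation error into the likelihood~\cite{Bayley}.

Clock noise is usually subtracted to first order in the timing jitter~\cite{Hellings,HB}; see~\cite{Luo} for recent work on geometric combinations. Hartwig \textit{et al.}~\cite{Unsync} showed that TDI can instead be applied to unsynchronized total phases, with the measured pseudoranges as delays. Their output keeps the laser residual of the chosen combination and is timestamped by the noisy clock. It is our starting point, and we remove both remaining terms.

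The main idea is to measure time in units of the round trip along one arm. In this time frame, differential flexing makes the round trip along another arm a slightly expanding map, and the equations for the clock and the laser become contractions. The tools are classical: Abel's functional equation~\cite{Kuczma}, the contraction argument for conjugacies of expanding maps~\cite{Shub}, and variation estimates of the Lasota--Yorke type~\cite{LY}. To our knowledge they have not been applied to TDI. We derive everything that we need from them.

Section~\ref{sec:conv} fixes the conventions, and Sec.~\ref{sec:model} gives the unexpanded model. In Sec.~\ref{sec:loops} we reduce it to one laser and one clock. Section~\ref{sec:frame} introduces the round-trip time frame, in which Sec.~\ref{sec:inv} inverts the model. In Sec.~\ref{sec:results} we assemble the exact observables, state their properties and evaluate them for LISA. We conclude in Sec.~\ref{sec:concl}. All results are analytical.

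\section{Framework and conventions}
\label{sec:conv}

\subsection{Constellation overview}

We keep the labels of~\cite{BH}. Optical bench $ij$ is on spacecraft $i$ and faces spacecraft $j$. It carries an interspacecraft (isi), a reference (rfi) and a test-mass (tmi) interferometer. Equations written for bench 12 extend to the others by permuting the indices. Phases are in cycles. The main symbols are listed in Appendix~\ref{app:symbols}.

\subsection{Time coordinate frames}

On each spacecraft, $\tau$ is the proper time, and a dot denotes $\dd/\dd\tau$. The clock of spacecraft $i$ shows the time $\theta_i(\tau)$, which includes its offset, drift and jitter. We only assume that $\theta_i$ is a continuous increasing bijection. A hat marks a recorded quantity, which is a function of clock time.

We describe propagation by maps from the proper time of reception to that of emission,
\begin{equation}
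 r_{ij}(\tau)=\tau-d^o_{ij}(\tau),\qquad r^H_{ij}=r_{ij}-H_{ij}.
\end{equation}
Here $d^o_{ij}$ is the nominal proper pseudorange, which we take to be known and twice continuously differentiable, and $H_{ij}$ is the gravitational-wave contribution. All propagation maps, nominal, true or measured, are continuous increasing bijections.

For such a map $m$ and a weight $g$, we define the transported weight $m_*g$ by $\int (m_*g)\,\Phi=\int g\,(\Phi\circ m)$. We write $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the integral and the supremum of the absolute value, and $\osc=\sup-\inf$.

\section{Measurement model}
\label{sec:model}

This section has the physical ingredients of~\cite{BH}, up to the input of the antialiasing filters. As in~\cite{Unsync}, we write them in total phase.

\subsection{Laser beams and beatnotes}

The carrier phase $\Phi_{ij}$ of each laser is an arbitrary continuous function. The sideband phase is $\Phi_{ij}+\nu^m_{ij}(\theta_i+M_{ij})$, with modulation frequency $\nu^m_{ij}$ and modulation noise $M_{ij}$. A path that is shortened by $N$ acts through the time map $\pi[N](\tau)=\tau+N(\tau)/c$. For carriers and sidebands alike, the beatnotes are
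\begin{subequations}
\label{eq:beat}
\begin{align}
 \mathrm{isi}_{12}&=\Phi_{21}\circ r^H_{12}\circ\pi[N^{\rm ob}]-\Phi_{12}\circ\pi[N^{\rm ob}],\\
 \mathrm{rfi}_{12}&=\Phi_{13}\circ\pi[N^{\rm ob}+N^{\rm bl}]-\Phi_{12}\circ\pi[N^{\rm ob}],\\
 \mathrm{tmi}_{12}&=\Phi_{13}\circ\pi[N^{\rm ob}+N^{\rm bl}]\nonumber\\
 &\quad-\Phi_{12}\circ\pi[N^{\rm ob}+2N^{\rm tm}].
\end{align}
\end{subequations}
Each occurrence of $N^{\rm ob}$ is a separate optical-bench noise, $N^{\rm bl}$ is the backlink noise and $N^{\rm tm}$ is the test-mass displacement. For each interferometer (ifo), the phasemeter records
\begin{equation}
 \widehat{\mathrm{ifo}}_{12}=(\mathrm{ifo}_{12}+N^{\rm ro})\circ\theta_1^{-1}+\text{const},
 \label{eq:rec}
\end{equation}
with readout noise $N^{\rm ro}$. We treat the constant as unknown, so our results also hold for integrated frequency data. We call all the terms $N$ and $M$, together with the ranging errors below, \textit{secondary noises}.

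\subsection{Laser locking}

A lock sets a recorded beatnote equal to $\Phi_{\rm plan}+\Phi_{\rm err}$, where $\Phi_{\rm plan}$ is the frequency-plan phase and $\Phi_{\rm err}$ is the error of the control loop. Let $\Phi_{\rm in}$ be the first term of that beatnote in Eq.~\eqref{eq:beat}. Up to a constant, the locked laser has the phase
\begin{equation}
 \Phi_{12}=\big[\Phi_{\rm in}+N^{\rm ro}-(\Phi_{\rm plan}+\Phi_{\rm err})\circ\theta_1\big]\circ\pi[N^{\rm ob}]^{-1}.
\end{equation}
This is again a continuous function. What follows therefore holds for every locking configuration and for imperfect locks.

\subsection{Two-variable decomposition}

The separation into large drifts and small fluctuations used in~\cite{BH} requires no approximation. For $\Phi=\Phi^o+\Phi^\epsilon$ and a time map $m=m^o+m^\epsilon$, we set $(\Phi\circ m)^o=\Phi^o\circ m^o$ and find
\begin{equation}
 (\Phi\circ m)^\epsilon=\Phi^\epsilon\circ m+m^\epsilon\int_0^1\dot\Phi^o(m^o+\lambda m^\epsilon)\,\dd\lambda .
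\end{equation}
No difference of large numbers appears. The first-order rule replaces the right-hand side by $\Phi^\epsilon\circ m^o+m^\epsilon\,\dot\Phi^o\circ m^o$. By Taylor's theorem, its error is at most $|m^\epsilon|\,\|\dot\Phi^\epsilon\|_\infty+\tfrac12|m^\epsilon|^2\|\ddot\Phi^o\|_\infty$.

\subsection{Pseudoranging}

The measured pseudorange $R_{ij}$ defines the map $\hat r_{ij}(\hat\tau)=\hat\tau-R_{ij}(\hat\tau)$. Without ranging errors,
\begin{equation}
 \hat r_{ij}=\theta_j\circ r^H_{ij}\circ\theta_i^{-1}.
 \label{eq:rhat}
\end{equation}
Up to a constant and to secondary noises, the difference of the sideband and carrier isi beatnotes is $\nu^m_{ji}\hat r_{ij}(\hat\tau)-\nu^m_{ij}\hat\tau$. The sidebands thus track the variations of $\hat r_{ij}$, and the ranging code fixes its offset~\cite{Unsync}.

\section{Loop measurements}
\label{sec:loops}

\subsection{Reduction to one laser and one clock}

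We form the usual intermediary variables~\cite{Unsync},
\begin{subequations}
\begin{align}
 \hat\xi_{ij}&=\widehat{\mathrm{isi}}_{ij}+\tfrac12(\widehat{\mathrm{rfi}}_{ij}-\widehat{\mathrm{tmi}}_{ij})
 +\tfrac12(\widehat{\mathrm{rfi}}_{ji}-\widehat{\mathrm{tmi}}_{ji})\circ\hat r_{ij},\\
 \hat\eta_{12}&=\hat\xi_{12}+\tfrac12(\widehat{\mathrm{rfi}}_{21}-\widehat{\mathrm{rfi}}_{23})\circ\hat r_{12},\\
 \hat\eta_{13}&=\hat\xi_{13}+\tfrac12(\widehat{\mathrm{rfi}}_{12}-\widehat{\mathrm{rfi}}_{13}),
\end{align}
\end{subequations}
and their cyclic permutations. Let $\Phi_1,\Phi_2,\Phi_3$ stand for $\Phi_{12},\Phi_{23},\Phi_{31}$. Without secondary noises, Eqs.~\eqref{eq:beat}, \eqref{eq:rec} and \eqref{eq:rhat} give
\begin{equation}
 \hat\eta_{ij}\circ\theta_i=\Phi_j\circ r^H_{ij}-\Phi_i+\text{const}.
 \label{eq:eta}
\end{equation}

Links can be chained into paths~\cite{Geometric}. A path has a nominal map $f$, a measured map $\hat f$ and a signal $\hat y_f$; for one link these are $r_{ij}$, $\hat r_{ij}$ and $\hat\eta_{ij}$. The path $f_2\circ f_1$ has the signal $\hat y_{f_1}+\hat y_{f_2}\circ\hat f_1$, and $f^{-1}$ has the signal $-\hat y_f\circ\hat f^{-1}$.

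A \textit{loop} is a path that starts and ends on spacecraft~1. Each arm provides an elementary loop,
\begin{equation}
 r_{21}\circ r_{12},\quad r_{31}\circ r_{13},\quad r_{12}^{-1}\circ r_{32}\circ r_{23}\circ r_{12}.
 \label{eq:three}
\end{equation}
Along a loop, Eqs.~\eqref{eq:rhat} and \eqref{eq:eta} telescope, and only $\Phi\equiv\Phi_1$ and $\theta\equiv\theta_1$ remain. With all effects included, we define $s_f$ and $\tilde f$ by
\begin{subequations}
\label{eq:loop}
\begin{align}
 \hat y_f\circ\theta&=\Phi\circ f-\Phi+C_f+s_f,\\
 \hat f&=\theta\circ\tilde f\circ\theta^{-1},
\end{align}
\end{subequations}
where $C_f$ is the unknown phase offset. Gravitational waves, secondary noises and any error in $d^o_{ij}$ are contained in $s_f$ and $\tilde f-f$. In their absence, both vanish identically.

\subsection{Residual of TDI combinations}

We consider any combination $\hat X=\hat y_{u_+}-\hat y_{u_-}$ of two loops $u_\pm$ that contain each link the same number of times, counted with sign. The offsets then cancel, and
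\begin{equation}
 X\equiv\hat X\circ\theta=\Phi\circ u_+-\Phi\circ u_-+S,
 \label{eq:X}
\end{equation}
with $S=s_{u_+}-s_{u_-}$. The Michelson combination $X_n$ is obtained from the first two loops of Eq.~\eqref{eq:three} by applying $(u_+,u_-)\mapsto(u_+\circ u_-,u_-\circ u_+)$ a total of $n$ times~\cite{TD}.

The quantity $S$ is the ideal TDI output. Without secondary noises,
\begin{equation}
 S=\bar\nu_+(\tilde u_+-u_+)-\bar\nu_-(\tilde u_--u_-),
\end{equation}
where $\bar\nu_\pm$ is the mean laser frequency between the times $u_\pm$ and $\tilde u_\pm$. This is the usual gravitational-wave response. The recorded $\hat X$ differs from $S$ by the laser residual $\Phi\circ u_+-\Phi\circ u_-$ and by the unknown timestamps $\theta$.

Adding finitely many delayed terms cannot remove the residual in general. To see this, draw each sample of an $\eta_{ij}$ that has nonzero weight as an edge between its emission and reception events. If all laser phases cancel, no event meets exactly one edge. A finite graph with this property contains a cycle, which is a light path that closes exactly. Flexing arms do not in general provide one at a prescribed time. We therefore use integrals of the data over a finite window.

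\section{Round-trip time frame}
\label{sec:frame}

\subsection{Flexing condition}

We choose two of the loops~\eqref{eq:three}, which need not be those used in $\hat X$, and write them as $a(\tau)=\tau-A(\tau)$ and $b(\tau)=\tau-B(\tau)$. For $F=A,B$, we assume
\begin{equation}
 0.9L\le F\le L,\qquad|\dot F|\le v_1,\qquad L|\ddot F|\le v_2.
 \label{eq:orb}
\end{equation}
At an epoch $\tau_0$, the \textit{differential flexing} is
\begin{equation}
 \delta=\frac{\dot AB-A\dot B}{A}(\tau_0).
\end{equation}
Its sign changes when $a$ and $b$ are exchanged. We fix a window length of $W\ge5$ round trips and require
\begin{equation}
 \delta>0,\qquad\delta\ge100\,v_2,\qquad W^2v_1\le10^{-2}.
 \label{eq:flex}
\end{equation}
It follows that $v_1\le4\times10^{-4}$, $\delta\le2.12\,v_1$ and $W\delta\le0.0043$.

\subsection{Properties of the frame}

In Appendix~\ref{app:frame} we construct, from the nominal delays alone, a time coordinate $x=\alpha(\tau)$ with $\alpha(\tau_0)=1$ and with a positive, locally Lipschitz derivative. In this coordinate the two loops read
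\begin{equation}
 a:x\mapsto x-1,\qquad b:x\mapsto\beta(x).
\end{equation}
A prime denotes $\dd/\dd x$, and we set $\gamma=1/\beta'$. The appendix proves that
\begin{subequations}
\label{eq:frame}
\begin{align}
 &0.89L\le\dd\tau/\dd x\le1.01L &&\text{for }|x|\le2W,\label{eq:sigma}\\
 &\frac1{1-0.93\delta}\le\beta'\le1+1.1\delta &&\text{on }[-1,2],\label{eq:expand}\\
 &\int_0^1|\gamma'|\,\dd x\le0.05\,\delta.\label{eq:var}
\end{align}
\end{subequations}
Equation~\eqref{eq:sigma} also gives $0.89\le x-\beta(x)\le1.124$ for $x\in[-1,2]$.

From now on, we express phases, clock readings and maps in the coordinate $x$ and keep their symbols. The \textit{window} $I$ is an interval of length $W$ with integer end points that contains $(-3,2]$. Suprema are taken over $I$ enlarged by two units on each side.

\section{Inversion of the model}
\label{sec:inv}

We recover in turn the clock, the phase offsets and the laser phase. We measure the timing errors by
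\begin{equation}
 \varepsilon=\max_{f=a,b}\|\tilde f-f\|_\infty ,
\end{equation}
evaluated in proper time, and we assume
\begin{equation}
 \varepsilon\le\delta L/10.
 \label{eq:eps}
\end{equation}
In the coordinate $x$, these errors are at most $\varepsilon_x=\varepsilon/(0.89L)$.

\subsection{Clock}
\label{sec:clock}

For $x\in(0,1]$, let $j=j(x)\in\{0,1,2\}$ be the integer for which $\beta(x)+j\in(0,1]$. We start from a continuous guess $\theta^{(0)}$ of the clock on $(0,1]$ that is correct to within $0.4L$ in proper time. For LISA this is about $6$~s. We then iterate
\begin{equation}
 \theta^{(n+1)}(x)=\hat b^{-1}\circ\hat a^{\,j}\circ\theta^{(n)}\big(\beta(x)+j\big),
 \label{eq:iter}
\end{equation}
which involves only measured and nominal maps. Our estimate is $\theta^\star=\limsup_n\theta^{(n)}$ on $(0,1]$. We extend it to $I$ by $\theta^\star(x-1)=\hat a(\theta^\star(x))$.

To bound its error, we set $h_n=\theta^{-1}\circ\theta^{(n)}$. By Eq.~\eqref{eq:loop}, the clock drops out of the iteration,
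\begin{equation}
 h_{n+1}(x)=\tilde b^{-1}\circ\tilde a^{\,j}\circ h_n\big(\beta(x)+j\big).
 \label{eq:hiter}
\end{equation}
Let $\mu_n=\sup_{(0,1]}|h_n(x)-x|$, and suppose that $\mu_n\le1/2$, as is true for $n=0$. The point $z=\tilde a^{\,j}(h_n(\beta(x)+j))$ lies within $\mu_n+2\varepsilon_x$ of $\beta(x)$. Define
\begin{equation}
 \zeta=(1-0.93\delta)(\mu_n+3\varepsilon_x).
\end{equation}
Equation~\eqref{eq:eps} gives $3\varepsilon_x\le0.34\,\delta$, so that $\zeta\le1/2$. By Eq.~\eqref{eq:expand},
\begin{equation}
 \tilde b(x+\zeta)\ge\beta(x)+(\mu_n+3\varepsilon_x)-\varepsilon_x\ge z,
\end{equation}
and likewise $\tilde b(x-\zeta)\le z$. Since $\tilde b$ is increasing, $\mu_{n+1}\le\zeta$. By induction, $\mu_n\le1/2$ for all $n$, and $\limsup\mu_n\le3\varepsilon_x/(0.93\delta)$.

Each of the at most $W$ extension steps adds at most $\varepsilon_x$, so the error on $I$ is below $3.24\,\varepsilon_x/\delta$. Converting with Eq.~\eqref{eq:sigma}, we find that $h=\theta^{-1}\circ\theta^\star$ obeys, in proper time,
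\begin{equation}
 |h(\tau)-\tau|\le4\varepsilon/\delta\qquad\text{on }I.
 \label{eq:clock}
\end{equation}
For $\varepsilon=0$ the clock is recovered exactly, including its offset.

\subsection{Phase offsets}

We resample the two loop signals as $Y_f=\hat y_f\circ\theta^\star$. Let $\nu_{\rm b}$ bound the rate of change of $\hat y_f\circ\theta$ with proper time, for $f=a,b$. Equations~\eqref{eq:loop} and \eqref{eq:clock} give, on $I$,
\begin{equation}
 \big|Y_f-(\Phi\circ f-\Phi)-C_f\big|\le\mathcal E,
 \label{eq:Y}
\end{equation}
where
\begin{equation}
 \mathcal E=\max_{f=a,b}\|s_f\|_\infty+4\nu_{\rm b}\varepsilon/\delta.
 \label{eq:E}
\end{equation}
If $\varepsilon=0$, the last term is absent and no bound $\nu_{\rm b}$ is needed.

The offsets cancel in the first-generation combination
\begin{equation}
 Y_b(x)+Y_a(\beta(x))-Y_a(x)-Y_b(x-1).
 \label{eq:X1}
\end{equation}
To within $4\mathcal E$, it equals $\Phi(\kappa(z))-\Phi(z)$, where $z=\beta(x-1)$ and $\kappa(z)=\beta(x)-1$. For $x\in[0,2]$, the point $z$ covers the interval $[\beta(-1),\beta(1)]$, which is longer than 2. On this interval, Eq.~\eqref{eq:expand} gives
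\begin{equation}
 0.93\,\delta\le\kappa(z)-z\le1.1\,\delta .
\end{equation}
We can thus step forward in time while tracking the laser phase without any offset.

Now fix $f=a$ or $b$. Start from a point $z_n$ in $[\beta(1),\kappa(\beta(1))]$, with $z_0=\beta(1)$. Apply $f$ once, which leads into $[\beta(-1),\beta(1))$. Then apply $\kappa$ until the point first reaches or passes $\beta(1)$. This takes at most $1.124/(0.93\delta)+1$ steps and ends at a point $z_{n+1}$ of the starting interval.

Let $T_n$ be the sum of $Y_f(z_n)$ and of the values~\eqref{eq:X1} along these steps. The laser phases telescope, so that
\begin{equation}
 \big|T_n-\Phi(z_{n+1})+\Phi(z_n)-C_f\big|\le4.9\,\mathcal E/\delta .
\end{equation}
They telescope again in the sum over $n$, and $\Phi$ is bounded on the starting interval. Hence
\begin{equation}
 C_f^\star=\limsup_{n\to\infty}\frac1n\sum_{i<n}T_i
 \quad\text{obeys}\quad
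 |C^\star_f-C_f|\le\frac{4.9\,\mathcal E}{\delta}.
 \label{eq:C}
\end{equation}

\subsection{Laser phase}
\label{sec:laser}

Let $\rho$ be a Lipschitz weight supported in $I$, with $\int\rho\,\dd x=0$. We construct bounded kernels $k_a$ and $k_b$, supported in $I$, such that
\begin{equation}
 \int\rho\,\Phi\,\dd x=\sum_{f=a,b}\int k_f\,(\Phi\circ f-\Phi)\,\dd x
 \label{eq:bezout}
\end{equation}
for every continuous $\Phi$.

\subsubsection{Periodic phases}

Loop $a$ is blind to phases $\psi$ of period 1, so these must be recovered from $e=\psi\circ\beta-\psi$. We introduce the folded weight $\bar\rho(x)=\sum_{n\in\mathbb Z}\rho(x+n)$. Constants contribute to neither side of Eq.~\eqref{eq:bezout}, so we may assume that $\psi$ has zero mean. Its primitive $\Psi$ is then periodic, and
\begin{equation}
 \int\rho\,\psi=\int_0^1\bar\rho\,\psi=-\int_0^1\bar\rho'\,\Psi .
 \label{eq:parts}
\end{equation}

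Passing to the primitive is the essential step, because it brings in the factor $\gamma<1$,
\begin{equation}
 (\gamma\,\Psi\circ\beta-\Psi)'=e+\gamma'\,\Psi\circ\beta .
 \label{eq:prim}
\end{equation}
For a bounded Borel function $\varphi$ on $(0,1]$, extended periodically, we define
\begin{equation}
 \mathbf G\varphi(x)=\gamma(x)\varphi(\beta(x))-\int_0^x\gamma'(z)\,\varphi(\beta(z))\,\dd z
\end{equation}
for $x\in(0,1]$. With $E(x)=\int_0^xe$, Eq.~\eqref{eq:prim} integrates to
\begin{equation}
 \mathbf G\Psi-\Psi=E+\text{const}.
 \label{eq:coh}
\end{equation}

The operator $\mathbf G$ maps constants to constants, since $\mathbf G1=\gamma(0)$. To bound $\osc\mathbf G\varphi$, we may therefore shift $\varphi$ so that $|\varphi|\le\frac12\osc\varphi$. Equations~\eqref{eq:expand} and \eqref{eq:var} then yield
\begin{align}
 \osc\mathbf G\varphi&\le\Big(\max\gamma+\frac12\int_0^1|\gamma'|\Big)\osc\varphi\nonumber\\
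 &\le(1-0.9\delta)\osc\varphi .
 \label{eq:contract}
\end{align}
By Eq.~\eqref{eq:coh}, $\sum_{i<n}\mathbf G^iE=\mathbf G^n\Psi-\Psi$ up to a constant. We integrate this against $\bar\rho'$, which has zero mean, and let $n\to\infty$. With Eqs.~\eqref{eq:parts} and \eqref{eq:contract}, we obtain
\begin{equation}
 \int\rho\,\psi=\sum_{n\ge0}\int_0^1\bar\rho'\,\mathbf G^nE .
\end{equation}
We now insert $E=\int_0^1e(z)\mathbf 1_{(z,1]}\,\dd z$, where $\mathbf 1$ is an indicator function. The right-hand side becomes $\int k_b\,e$, with
\begin{equation}
 k_b(z)=\sum_{n\ge0}\int_0^1\bar\rho'(x)\,\mathbf G^n\mathbf 1_{(z,1]}(x)\,\dd x
\end{equation}
for $z\in(0,1)$, and $k_b=0$ elsewhere. By Eq.~\eqref{eq:contract}, this series converges uniformly, which justifies exchanging the sum and the integrals. It also gives
\begin{equation}
 \|k_b\|_\infty\le\frac1{1.8\,\delta}\int_0^1|\bar\rho'| .
 \label{eq:kb}
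\end{equation}

\subsubsection{General phases}

The remainder $\rho_1=\rho-\beta_*k_b+k_b$ is supported in $I$ and annihilates all continuous periodic functions. Therefore $\sum_{n\in\mathbb Z}\rho_1(x+n)=0$ almost everywhere. We define
\begin{equation}
 k_a(x)=-\sum_{n\ge0}\rho_1(x+n).
\end{equation}
This kernel vanishes to the right of $I$, where all terms are zero. It also vanishes to the left of $I$, where it is the full sum. Moreover $k_a(x+1)-k_a(x)=\rho_1(x)$, so that
\begin{equation}
 \int k_a\,(\Phi\circ a-\Phi)=\int\rho_1\Phi
\end{equation}
for every continuous $\Phi$. This proves Eq.~\eqref{eq:bezout}.

We have $\|k_a\|_1\le W\|\rho_1\|_1\le W(\|\rho\|_1+2\|k_b\|_1)$. With Eq.~\eqref{eq:kb} and $W\ge5$, the total weight $K=\|k_a\|_1+\|k_b\|_1$ obeys
\begin{equation}
 K\le W\|\rho\|_1+\frac{1.3\,W}{\delta}\int_0^1|\bar\rho'| .
 \label{eq:K}
\end{equation}

The power of $\delta$ in this bound cannot be improved. Take $\beta(x)=(1+\delta)x-1$ and $\Phi=\cos2\pi x$. Loop $a$ then records nothing, and loop $b$ records at most $2\pi W\delta$ on $I$. Any kernels supported in $I$ that satisfy Eq.~\eqref{eq:bezout} must have $K\ge|\int\rho\Phi|/(2\pi W\delta)$.

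\section{Results and discussion}
\label{sec:results}

\subsection{Processed measurements}

Let $g$ be a Lipschitz weight that defines one output sample. We assume that $I$ contains its support and the images of its support under $u_\pm$. The weight
\begin{equation}
 \rho=(u_+)_*g-(u_-)_*g
 \label{eq:rho}
\end{equation}
is Lipschitz and has zero integral, and $\int\rho\Phi$ is the laser residual of $\int gX$. With the kernels that belong to this $\rho$, we define
\begin{equation}
 Z=\int g\,(\hat X\circ\theta^\star)\,\dd x-\sum_{f=a,b}\int k_f\,(Y_f-C_f^\star)\,\dd x .
 \label{eq:Z}
\end{equation}
It uses only the nominal delays, the initial clock guess, and loop measurements from the enlarged window. Repeating the construction at successive epochs gives a time series.

Equations~\eqref{eq:X} and \eqref{eq:bezout} imply the identity
\begin{multline}
 Z-\int gS=\int g\,(X\circ h-X)\\
 -\sum_{f=a,b}\int k_f\,\big[Y_f-C^\star_f-(\Phi\circ f-\Phi)\big].
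 \label{eq:ident}
\end{multline}
Equation~\eqref{eq:clock} bounds the first term. By Eqs.~\eqref{eq:Y} and \eqref{eq:C}, the bracket is at most $\mathcal E+4.9\,\mathcal E/\delta\le5\mathcal E/\delta$. We arrive at our main result, which holds under the conditions~\eqref{eq:orb}, \eqref{eq:flex} and \eqref{eq:eps}, for any initial clock guess within $0.4L$.

\paragraph{Exact cancellation.}
With correct nominal delays, and without gravitational waves or secondary noises, we have $\varepsilon=\mathcal E=0$ and $S=0$. Hence
\begin{equation}
 Z=0
 \label{eq:zero}
\end{equation}
for all continuous laser phases, all clocks and all phase offsets. No expansion in the noises or in the orbital motion is involved. Since $\rho$ is arbitrary in Eq.~\eqref{eq:bezout}, the same data also determine $\Phi$ on $I$ up to a constant, in addition to $\theta$.

\paragraph{Response.}
With gravitational waves, secondary noises and delay errors included,
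\begin{equation}
 \Big|Z-\int gS\,\dd x\Big|\le\frac{5K}{\delta}\,\mathcal E+\frac{4\varepsilon}{\delta}\,\|g\|_1\|\dot X\|_\infty ,
 \label{eq:main}
\end{equation}
with $\mathcal E$ and $K$ given by Eqs.~\eqref{eq:E} and \eqref{eq:K}. Thus $Z$ reproduces the ideal TDI output, up to terms that vanish with the signal and the secondary errors. The last term is a timestamp error acting on data in which laser noise is already suppressed.

\paragraph{Clock independence in the presence of a signal.}
Suppose that there are no secondary noises, and that the true loops $\tilde a$ and $\tilde b$, which include $H_{ij}$, also satisfy Eqs.~\eqref{eq:orb} and \eqref{eq:flex}. Then, for given laser phases, $Z$ does not depend on the clocks at all.

Indeed, $X$ and $\hat y_f\circ\theta$ do not involve the clocks, and $h$ can depend on them only through $h_0$ in Eq.~\eqref{eq:hiter}. Consider two sequences $h_n$. Their values stay in $[-1/2,3/2]$, which corresponds to proper times in $[\tau_0-1.52L,\tau_0+0.51L]$. This lies inside the interval $[-1,2]$ of the round-trip frame built from $\tilde a$. In that frame, $\tilde a$ is a translation and $\tilde b$ is uniformly expanding by Eq.~\eqref{eq:expand}. The distance between the two sequences therefore decreases geometrically, and they give the same $h$.

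\subsection{Application to the LISA orbits}

\subsubsection{Flexing condition}

To second order in the eccentricity, the Keplerian orbits of least flexing have the arm lengths~\cite[Eq.~11]{Nayak}
\begin{equation}
 l_k=l-l_*\,(12+15\cos\vartheta_k+\cos3\vartheta_k),
 \label{eq:kepler}
\end{equation}
where $\vartheta_k=\Omega t-\pi/3-2\pi k/3$, $\Omega=2\pi/\text{yr}$ and $l_*=l^2/(64\sqrt3\,\text{au})$. We use $l_k/c$ as nominal delays, with $l=2.5\times10^9$~m and hence $l_*=3.77\times10^5$~m. Equation~\eqref{eq:orb} holds for all three loops with $L=16.7$~s, $v_1=6.6\times10^{-9}$ and $v_2=4.1\times10^{-14}$.

The term $\cos3\vartheta_k$ is common to the three arms. The largest and smallest of the three values $\sin\vartheta_k$ always differ by at least $3/2$. Some pair of arms therefore differs in velocity by at least $22.5\,l_*\Omega>1.68$~m\,s$^{-1}$. The loop durations agree to $0.5\%$, and their rates differ from $2\dot l_k/c$ by terms of order $v_2$. Hence, at every epoch, one pair of loops has
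\begin{equation}
 \delta\ge1.1\times10^{-8}.
\end{equation}
This exceeds $100\,v_2$ by a factor of more than $2000$, and Eq.~\eqref{eq:flex} holds for all $W\le1000$. Equation~\eqref{eq:eps} allows round-trip errors of $18$~ns, or about $5$~m.

\subsubsection{Size of the correction}

We now evaluate Eq.~\eqref{eq:K} for the combinations $X_n$. The numbers in this subsection are leading-order estimates. Equations~\eqref{eq:zero} and \eqref{eq:main} do not depend on them.

Let $D_n=u_+-u_-$ be the path mismatch of $X_n$ in proper time. By the mean value theorem, $D_{n+1}=D_n\circ u_--\dot u_-D_n$, with $\dot u_-$ taken at an intermediate point. Since $v_1\ll\Omega L$, this gives $D_{n+1}\approx-2^nL\dot D_n$. From Eq.~\eqref{eq:kepler}, the amplitude of $D_n$ is then
\begin{equation}
 \bar D_n\approx2^{n(n-1)/2}(\Omega L)^n\times0.065~\text{s}.
\end{equation}

Write $g_+=(u_+)_*g$ and $u_+\circ u_-^{-1}(x)=x+\Delta(x)$, so that $|\Delta|\lesssim\bar D_n/L$. Equation~\eqref{eq:rho} reads
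\begin{equation}
 \rho(x)=-\frac{\dd}{\dd x}\int_x^{x+\Delta(x)}g_+\approx-(\Delta\,g_+)'(x).
\end{equation}
We take for $g_+$ the triangle $\max(0,1-|x|)$, convolved with a smooth positive pulse of unit area and about one second in duration. The triangle adds nulls only at multiples of $1/A$, near which the Michelson combinations already have theirs. A window of $W=2^n+4$ suffices, and $\|\rho\|_1\lesssim2\bar D_n/L$.

With this choice, $\sum_j p(x+j)\,g_+(x+j)$ is constant for every affine function $p$. The affine part of $\Delta$ therefore drops out of $\bar\rho$. The curvature of $\Delta$ leaves $\int_0^1|\bar\rho'|\sim15\,(\Omega L)^2\bar D_n/L$, so the second term of Eq.~\eqref{eq:K} is about one percent of the first. We obtain $K\lesssim2W\bar D_n/L$, which is evaluated in Table~\ref{tab:K}.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\toprule
 & Window & $\bar D_n$ & $K$ & $5K/\delta$\\
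\midrule
$X_2$ & 134 s & $1.4\times10^{-12}$ s & $1.4\times10^{-12}$ & $6\times10^{-4}$\\
$X_3$ & 200 s & $1.9\times10^{-17}$ s & $2.8\times10^{-17}$ & $1.3\times10^{-8}$\\
$X_4$ & 334 s & $5.1\times10^{-22}$ s & $1.2\times10^{-21}$ & $6\times10^{-13}$\\
\bottomrule
\end{tabular}
\caption{Leading-order estimates of the constants in Eq.~\eqref{eq:main} for the arm lengths~\eqref{eq:kepler}. The cancellation~\eqref{eq:zero} is exact in every row.}
\label{tab:K}
\end{table}

The rate $\nu_{\rm b}$ is the round-trip Doppler shift, about $\nu_0v_1\approx1.9$~MHz for the optical frequency $\nu_0=281.6$~THz. For a gravitational wave alone, $\mathcal E$ is thus about $3.4$ times the peak round-trip signal $\nu_0\varepsilon$. The response changes by at most about $2\times10^{-3}$ of that signal for $X_2$, and $4\times10^{-8}$ for $X_3$.

Ranging errors are more demanding. The first term of Eq.~\eqref{eq:main} is near the microcycle level for $X_3$ if $\varepsilon=100$~fs, and for $X_4$ if $\varepsilon=3$~ns. For $X_2$, this worst-case bound gives no such guarantee.

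At $\varepsilon=3$~ns, the timestamp bound $4\varepsilon/\delta$ is about one second. If ground tracking confines $\theta$ to a narrower interval, one should clip $\theta^\star$ to that interval. Clipping can only reduce $|h(\tau)-\tau|$, so it preserves Eqs.~\eqref{eq:zero} and \eqref{eq:main}.

\subsection{Comparison with earlier methods}

The processing used in~\cite{BH} and derived in~\cite{Unsync} leaves the residual $\Phi\circ u_+-\Phi\circ u_-\approx D_2\dot\Phi$, expressed in a noisy clock frame. Higher generations~\cite{TD} replace $D_2$ by $D_n$, which is smaller but not zero. Equation~\eqref{eq:Z} removes the residual and the timestamp noise altogether, and its window does not have to grow to achieve this.

TDI-$\infty$ cancels noises that lie in a finite-dimensional interpolation model and couple linearly~\cite{TDIinf,Houba,Bayley}. Equation~\eqref{eq:zero} holds for every continuous laser phase and for the full nonlinear action of the clocks, and Eq.~\eqref{eq:main} ties the output to the standard TDI response. On the other hand, the method of~\cite{Bayley} is designed for filtered and sampled data, for which we do not claim exactness.

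\section{Conclusion}
\label{sec:concl}

We wrote the LISA measurement model without first-order expansions and showed that differential flexing makes it exactly invertible on a finite window. The inversion turns any balanced two-beam TDI combination into an observable that is identically free of laser and clock noise, with an explicit bound on the change in its response. The required flexing is present at all times for the Keplerian arm-length model.

The result shows that the noncommutativity of the delays sets no fundamental noise floor. It does not by itself lower the noise budget of LISA, because the residual of $X_2$ is already within the requirements. Exactness also requires known nominal delays and continuous data. Interpolated telemetry can be used in Eq.~\eqref{eq:Z}, but the filtering, aliasing, interpolation and ranging residuals of~\cite{Staab} then remain, as part of $S$, $s_f$ and $\varepsilon$.

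Several questions are left open. Our iterations need of the order of $1/\delta$ steps to gain a fixed factor in accuracy, and we have not looked for an efficient implementation. We do not treat epochs at which all three arms change at nearly the same fractional rate. Spacecraft dynamics and tilt-to-length couplings~\cite{Heisenberg} are not modeled, and would enter as further secondary noises.

\appendix

\section{Symbol glossary}
\label{app:symbols}

Table~\ref{tab:symbols} collects the symbols that are used in more than one section.

\begin{table}[h]
\centering
\begin{tabular}{cl}
\toprule
Symbol & Description\\
\midrule
$\Phi$, $\theta$ & Laser phase and clock reading on spacecraft 1\\
$f$, $\hat f$ & Nominal and measured loop map\\
$\tilde f$ & Measured loop map with the clock removed\\
$a$, $b$ & Loops used for the inversion\\
$u_\pm$ & Loops of the TDI combination\\
$x$, $\beta$ & Round-trip time, and $b$ in that frame\\
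$\delta$ & Differential flexing\\
$I$, $W$ & Window and its length in round trips\\
$\varepsilon$, $\mathcal E$ & Bounds on timing and phase perturbations\\
$k_f$, $K$ & Correction kernels and their total weight\\
$S$, $Z$ & Ideal and corrected TDI output\\
\bottomrule
\end{tabular}
\caption{Main symbols.}
\label{tab:symbols}
\end{table}

\section{Magnitude of \texorpdfstring{$\beta'$}{beta-prime}}
\label{app:frame}

We construct the coordinate $x$ and prove Eq.~\eqref{eq:frame}. In this appendix, all maps are expressed in proper time.

\paragraph{Construction.}
Let $A_0=A(\tau_0)$, and let $\ell(\tau)=A_0+\dot A(\tau_0)(\tau-\tau_0)$ be the tangent to $A$. The interval $J_0=(a(\tau_0),\tau_0]$ and its images $J_n=a^n(J_0)$ tile the time axis, and have lengths between $0.9L$ and $L$. We define $V=\ell$ on $J_0$ and extend it by $V\circ a=\dot a\,V$. Since $\ell(a(\tau_0))=\dot a(\tau_0)\ell(\tau_0)$, the function $V$ is continuous and piecewise continuously differentiable. We set
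\begin{equation}
 \alpha(\tau)=1+\int_{\tau_0}^{\tau}\frac{\dd\tau'}{V}\bigg/\int_{J_0}\frac{\dd\tau'}{\ell}.
\end{equation}
The function $\alpha\circ a-\alpha$ has zero derivative and equals $-1$ at $\tau_0$. Hence $a$ becomes $x\mapsto x-1$, and $J_n$ becomes $(-n,1-n]$.

On $J_0$, we have $|\ell/A_0-1|\le v_1$. Each step to a neighboring interval changes $\ln V$ by at most $1.001\,v_1$. For $|x|\le2W$, the logarithm of $A_0^{-1}\dd\tau/\dd x$ is therefore at most $1.001(2W+3)v_1\le0.006$ in absolute value. This proves Eq.~\eqref{eq:sigma}.

\paragraph{Departure from linear flexing.}
For $f=a,b$, with duration $F=A,B$, we define
\begin{equation}
 Q_f=\dot\ell F-\dot F\ell,\qquad
 \lambda_f=\ln\frac{\dot f\,\ell}{\ell\circ f}=\ln\Big(1+\frac{Q_f}{\ell\circ f}\Big).
\end{equation}
Then $Q_a(\tau_0)=0$, $Q_b(\tau_0)=A_0\delta$ and $\dot Q_f=-\ddot F\ell$. Within $5L$ of $\tau_0$, we have $|\ell/A_0-1|\le0.0023$. Within $4L$ of $\tau_0$, it follows that $|Q_f|\le A_0(\delta+4.01v_2)\le1.05A_0\delta$, and
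\begin{equation}
 |\dot\lambda_f|=\bigg|\frac{\ddot F}{\dot f}+\frac{\dot\ell\,Q_f}{\ell\,(\ell\circ f)}\bigg|
 \le\frac{1.001v_2+1.2v_1\delta}{L}\le\frac{0.011\,\delta}{L}.
\end{equation}
In addition, $0.99\delta\le\lambda_b(\tau_0)\le1.01\delta$.

The function $\chi=\ln(V/\ell)$ is continuous, vanishes on $J_0$, and obeys $\chi\circ a=\chi+\lambda_a$. On $J_{-1}\cup\dots\cup J_3$ it is a sum of at most three values of $\pm\lambda_a$. On that set,
\begin{equation}
 |\dot\chi|\le\frac{3\times0.011\,\delta}{(1-v_1)^3L}\le\frac{0.034\,\delta}{L}.
\end{equation}

\paragraph{Expansion.}
For $\beta=\alpha\circ b\circ\alpha^{-1}$, the chain rule gives
\begin{equation}
 \ln\beta'(\alpha(\tau))=\lambda_b(\tau)+\chi(\tau)-\chi(b(\tau)).
 \label{eq:logbeta}
\end{equation}
Let $x\in[-1,2]$. Then $\tau_0-2L\le\tau\le\tau_0+L$. The points $\tau$ and $b(\tau)$ are at most $L$ apart, and both lie in $J_{-1}\cup\dots\cup J_3$. The right-hand side of Eq.~\eqref{eq:logbeta} thus differs from $\lambda_b(\tau_0)$ by at most $(0.022+0.034)\delta$, so that
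\begin{equation}
 0.934\,\delta\le\ln\beta'\le1.066\,\delta .
\end{equation}
Since $\delta<10^{-3}$, Eq.~\eqref{eq:expand} follows.

On $J_0$ we have $\chi=0$, so the total variation of Eq.~\eqref{eq:logbeta} there is at most $(0.011+1.001\times0.034)\delta<0.05\,\delta$. Because $\gamma\le1$, we have $|\gamma'|\le|(\ln\beta')'|$. This proves Eq.~\eqref{eq:var}.

\end{document}
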